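\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newcommand\A{\mathscr A}
\newcommand\ep{\epsilon}
\newcommand\tk{\tilde\kappa}
\newcommand\la{\lessapprox}
\newcommand\cX{\mathcal X}
\newcommand\cW{\mathcal W}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\cG{\mathcal G}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{Finite-dimensional attractors for wave equations with nonlocal damping degenerate to arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three-dimensional wave equations whose nonlocal damping coefficient vanishes to order $p$ at the origin of the phase space. The global attractor was known to be finite-dimensional for $1<p<2$, under a flatness condition that makes the nonlinearity weaker than the damping. We treat arbitrarily large $p$ with no flatness condition. For almost every rectangular box and almost every value of $f'(0)>-\lambda_1$, the attractor is smooth and has finite fractal dimension, provided the constant in front of the damping is large. For any value of that constant, the same holds as soon as the attractor is bounded in one fixed Sobolev space. The proof uses a Birkhoff normal form to show that small smooth solutions separate at most polynomially for all time.

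\medskip
\noindent\textbf{Keywords}: wave equations, degenerate nonlocal damping, global attractors, fractal dimension, Birkhoff normal form.
\end{abstract}

\section{Introduction}

We study the fractal dimension of the global attractor of
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+k\,a(u,u_t)\,u_t+f(u)=0&\text{in }\Omega\times\mathbb R^+,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\Omega,
\end{cases}
\end{equation}
where $k>0$ and $\Omega=(0,\ell_1)\times(0,\ell_2)\times(0,\ell_3)$. The boundary condition is either Dirichlet or Neumann and is fixed throughout. Let $\lambda_1$ be the lowest eigenvalue of $-\Delta$, and put $m=f'(0)$ and $A=-\Delta+m$. We write $U=(u,u_t)$ and
\[
X^s=D(A^{(s+1)/2})\times D(A^{s/2}),\qquad X=X^0,\qquad \|U\|_X^2=\|A^{1/2}u\|^2+\|u_t\|^2,
\]
where $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{assum}\label{Af}
$f\in C^\infty(\mathbb R)$, $f(0)=0$, $m>-\lambda_1$, and
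\[
|f''(u)|\le C(1+|u|),\qquad \liminf_{|u|\to\infty}f'(u)>-\lambda_1 .
\]
In the Dirichlet case $f$ is odd.
\end{assum}

\begin{assum}\label{Aa}
For some $p>1$ and some homogeneous polynomial $P$ of degree $d$, $0\le d\le p/2$,
\[
a(U)=\|U\|_X^{p-2d}\,P\big(\|\nabla u\|^2,\|u\|^2,\|u_t\|^2\big)\ge c\|U\|_X^p,\qquad c>0 .
\]
\end{assum}

This covers the Krasovskii coefficient $(\|A^{1/2}u\|^2+\|u_t\|^2)^{p/2}$ for every real $p>1$. In the Dirichlet case it also covers $\|\nabla u\|^p+\|u_t\|^p$ and $(\|\nabla u\|^2+\|u_t\|^2)^{p/2}$ for every even integer $p$.

Damping that depends on the energy was proposed for flight structures by Balakrishnan and Taylor \cite{BT}, and an infinite-dimensional Krasovskii system was studied by Chueshov \cite{Ch}. Compact attractors are now available for many such models; see \cite{LLN,VN} and the references there. Their dimension is much less understood, because the standard methods \cite{Ch,La} need a contraction modulo compact terms, and this is lost where the coefficient vanishes. Thus Lasiecka, Li and Narciso \cite{LLN} obtain an entropy estimate in the degenerate case, and finite dimension when the coefficient is bounded below. For a related model the degenerate case is recorded as open in \cite[Remark 6.4]{ZLZM}.

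The closest earlier result, and our starting point, is due to Tang, Yan, Xu and Zhong \cite{TYXZ}. They prove finite dimensionality on smooth domains for $a=\|\nabla u\|^p+\|u_t\|^p$ with $1<p<2$, assuming a lower bound on $f'(0)$ and the flatness condition
\begin{equation}\label{flat}
|f'(u)-f'(0)|=o(|u|^p)\quad\text{as }u\to0 .
\end{equation}
Small solutions decay like $t^{-1/p}$, so the damping coefficient is of order $1/t$. Condition \eqref{flat} says that the time-dependent potential in the linearized equation is smaller still. A cubic term in $f$, however, produces a potential of order $t^{-2/p}$. For $p>2$ the energy method then bounds the separation of trajectories only by $\exp(Ct^{1-2/p})$, which gives no bound on the dimension.

The question is therefore whether the attractor stays finite-dimensional when the nonlinearity dominates the damping. We show that it does, for arbitrarily large $p$, if the linear frequencies are nonresonant.

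\begin{thm}\label{T1}
For almost every $\ell=(\ell_1,\ell_2,\ell_3)$ there is a set $\mathfrak M\subset(-\lambda_1,\infty)$ of full Lebesgue measure with the following property. Suppose Assumptions \ref{Af} and \ref{Aa} hold and $f'(0)\in\mathfrak M$. Then there is $k_0$ such that, for every $k\ge k_0$, the global attractor $\A$ of \eqref{P} is bounded in $X^s$ for all $s$ and has finite fractal dimension in $X$.
\end{thm}

The size of $k$ is used only to obtain one Sobolev bound.

\begin{thm}\label{T2}
Let $\ell$, $f$ and $a$ be as in Theorem \ref{T1}. There is $s_0$, depending only on $p$, such that for every $k>0$ the conclusions of Theorem \ref{T1} hold whenever $\A$ is bounded in $X^{s_0}$.
\end{thm}

The set $\mathfrak M$ does not depend on $p$, and no condition is placed on the size of the higher derivatives of $f$ at $0$. Examples are $f(u)=u^3+mu-\beta u^3/(1+u^2)$ in the Dirichlet case and $f(u)=u^3-\beta u^2+mu$ in the Neumann case. For large $\beta$ these have nonzero equilibria, so the connected set $\A$ accumulates at the degenerate point.

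The substitution $u\mapsto k^{1/p}u$ turns $k$ into $1$ and $f$ into $k^{1/p}f(k^{-1/p}\,\cdot)$. A large $k$ thus corresponds to a weak nonlinearity and leaves the order of degeneracy unchanged. The same substitution allows us to assume $k\ge1$ from now on. Our theorems do not contain that of \cite{TYXZ}, which holds on every smooth domain. We do not know whether the Sobolev bound of Theorem \ref{T2} holds for all $k$.

The paper is arranged as follows. Section \ref{S2} treats the part of $\A$ away from the origin and gives Sobolev bounds that are uniform in $k$ down to the amplitude $k^{-1/p}$. Below that amplitude the equation is nearly Hamiltonian, and Section \ref{S3} puts its Hamiltonian part in normal form. Section \ref{S4} uses the normal form on an infinite sequence of time intervals to propagate smoothness for all time. Section \ref{S5} reduces the dimension problem to a polynomial bound on the separation of trajectories. That bound, Proposition \ref{Lip}, is the main step and is proved in Section \ref{S6}. In normal form the linearized flow is an isometry plus a shear driven by the variation of the actions. The damping feeds the phases back into the actions, and we remove this feedback by averaging.

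Several ideas are borrowed. The splitting of $\A$ into a degenerate and a nondegenerate part, and the covering in Section \ref{S5}, come from \cite{TYXZ}. The normal form follows Bambusi and Gr\'ebert \cite{BG}; for its use with weak nonresonance conditions see \cite{BFG,BBGI}. The chain argument in Lemma \ref{weights} adapts those of Bourgain \cite{Bo1} and Berti and Bolle \cite{BB} for periodic and quasi-periodic waves. Controlling Sobolev norms through frequency clusters goes back to \cite{Bo2}; see also \cite{BFM}.

Throughout, $\Gamma=\prod_i(\pi/\ell_i)\mathbb Z$, and $J$ is the set of points of $\Gamma$ with positive coordinates (Dirichlet) or nonnegative coordinates (Neumann). The normalized eigenfunctions $\phi_j$, $j\in J$, are products of sines or cosines. We have $A\phi_j=\omega_j^2\phi_j$, where $\omega_j=\omega(j)$ and $\omega(\xi)=(m+|\xi|^2)^{1/2}$. We put $J_N=\{j\in J:|j|\le N\}$ and denote the fractal (upper box-counting) dimension in $X$ by $d_B$. The positive constants $c,C$ may change from line to line.

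\section{Well-posedness and global attractor}\label{S2}

Write the equation as
\begin{equation}\label{eq}
u_{tt}+Au+\kappa u_t+g(u)=0,\qquad \kappa=k\,a(U),\qquad g(u)=f(u)-mu .
\end{equation}
Then $|g'(u)|\le C(|u|+u^2)$. Odd or even reflection identifies $D(A^{s/2})$ with a closed subspace of $H^s(\mathbb T)$, where $\mathbb T=\prod_i\mathbb R/2\ell_i\mathbb Z$, and $g$ preserves the parity. So Moser's inequality $\|g(u)\|_{H^s}\le C(\|u\|_\infty)\|u\|_{H^s}$ can be used in these spaces.

The map $U\mapsto g(u)+\kappa u_t$ is $C^1$ from $X$ to $L^2$ and Lipschitz on bounded sets. The energy
\[
E(U)=\tfrac12\|U\|_X^2+\int_\Omega\int_0^ug\qquad\text{satisfies}\qquad E\ge c\|U\|_X^2-C,\quad E'=-\kappa\|u_t\|^2 .
\]
Hence \eqref{P} generates a semigroup $S(t)$ of $C^1$ maps on $X$, and bounded sets have bounded orbits. The spaces $X^s$, $s\ge1$, are preserved, and $S(t)$ is also $C^1$ on $X^2$. The energy is a strict Lyapunov function. The equilibria form a bounded set that does not depend on $k$.

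Fix $\rho_0>0$ such that $\frac14\|U\|_X^2\le E(U)\le\|U\|_X^2$ for $\|U\|_X\le3\rho_0$. Put $\varrho(U)=\min(\sqrt{E(U)},\rho_0)$ on this ball and $\varrho(U)=\rho_0$ outside it. Then $\varrho$ is continuous and nonincreasing along trajectories, and $\varrho\le\|U\|_X\le2\varrho$ where $\varrho<\rho_0$. Let $\tk=k\varrho^p$. Along a trajectory with $\|U\|_X\le R$,
\begin{equation}\label{tk}
c\tk\le\kappa\le C\tk,\qquad |\tk'|\le C\tk^2\quad\text{a.e.},
\end{equation}
with constants that depend on $R$ but not on $k$.

\begin{lemma}\label{linear}
Let $\kappa$ come from a nonzero trajectory with $\|U\|_X\le R$. Let $v_{tt}+Av+\kappa v_t=F$, where $v$ contains only modes with $\omega_j\ge\lambda>0$. Put $V=(v,v_t)$ and $\alpha=c_0\min(\tk,\lambda^2/\tk)$ with $c_0$ small. There is a functional $\mathcal E\asymp\|V\|_X^2$ such that
\begin{equation}\label{lin1}
\mathcal E'+c\alpha\mathcal E\le C\|F\|^2/\tk .
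\end{equation}
If $U$ and $V$ are defined and bounded in $X$ on $(-\infty,0]$, then for $s\ge0$
\begin{equation}\label{lin2}
\|V(0)\|_{X^s}\le C\sup_{t\le0}\frac{\|A^{s/2}F(t)\|}{\min(\tk(t),\lambda)} .
\end{equation}
The constants do not depend on $k$ or $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\|V\|_X^2+2\alpha(v,v_t)$. It is equivalent to $\|V\|_X^2$ because $\alpha\le c_0\lambda$. We have
\[
\tfrac12\mathcal E'=-(\kappa-\alpha)\|v_t\|^2-\alpha\|A^{1/2}v\|^2+(\alpha'-\alpha\kappa)(v,v_t)+(F,v_t+\alpha v).
\]
By \eqref{tk}, $|\alpha'|+\alpha\kappa\le C\alpha\tk$. So the third term is at most $\frac\alpha4\|A^{1/2}v\|^2+Cc_0\tk\|v_t\|^2$. The last term is at most $\frac\kappa4\|v_t\|^2+\frac\alpha4\|A^{1/2}v\|^2+C\|F\|^2/\tk$. This proves \eqref{lin1}.

Since $\alpha\tk=c_0\min(\tk,\lambda)^2$ and $\alpha$ is bounded below on $(-\infty,0]$, Gronwall's lemma gives \eqref{lin2} for $s=0$. For $s>0$, apply this to finite spectral truncations of $A^{s/2}v$.
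\end{proof}

\begin{thm}\label{attr}
The semigroup $S(t)$ has a compact global attractor $\A$, bounded in $X$ uniformly in $k$. For each $k$ and each $\rho\in(0,\rho_0)$, the set $\A_\rho=\A\cap\{\varrho\ge\rho\}$ is bounded in every $X^s$, and $d_B(\A_\rho)<\infty$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Along a bounded trajectory, $u_{tt}-\Delta u$ is bounded in $L^2(\mathbb T)$. The Strichartz estimate in $\mathbb R^3$ \cite{So} and finite speed of propagation bound $u$ in $L^4(t,t+1;L^{12})$, uniformly in $t$. Since
\[
\|g(u)\|_{H^{1/2}}\le C\|g(u)\|_{W^{1,3/2}}\le C(1+\|u\|_{L^{12}}^2)\|u\|_{H^1},
\]
$g(u)$ is uniformly bounded in $L^2(t,t+1;H^{1/2})$.

Let $U_0$ range over a bounded set. Either $\|S(t)U_0\|_X\le2\rho$, or $\varrho\ge\rho$ on $[0,t]$. In the second case, view \eqref{eq} as a linear equation with source $-g(u)$. By \eqref{lin1}, $S(t)U_0$ is the sum of a term of size $C_\rho e^{-c_\rho t}$ and a term bounded in $X^{1/2}$. As $\rho$ is arbitrary, $S(t)$ is asymptotically smooth.

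An asymptotically smooth gradient system has a compact global attractor, equal to the unstable set of the equilibria, if the equilibria and the sublevel sets of $E$ are bounded and $E$ is bounded on bounded sets \cite[Corollary 7.5.7]{CL}. On $\A$ the energy is then at most its maximum over the equilibria, which gives the uniform bound.

\textbf{Step 2.} Backward trajectories in $\A$ that start in $\A_\rho$ stay in $\A_\rho$. So Step 1 bounds $\A_\rho$ in $X^{1/2}$. Then $\|\nabla g(u)\|\le\|g'(u)\|_{L^6}\|\nabla u\|_{L^3}$ is bounded, and \eqref{lin2} gives a bound in $X^1$. Now $u$ is bounded in $L^\infty$, and each further use of Moser's inequality and \eqref{lin2} gains one derivative.

\textbf{Step 3.} Let $U^1,U^2$ be trajectories that lie in $\A_\rho$ on $[0,T]$, and let $V=U^1-U^2$. The difference solves the equation of Lemma \ref{linear} with coefficient $\kappa^1$ and
\[
F=g(u^2)-g(u^1)+(\kappa^2-\kappa^1)u^2_t,\qquad \|F\|_{H^1}\le C\|V\|_X\le Ce^{Ct}\|V(0)\|_X .
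\]
Let $V_{>M}$ be the part of $V$ outside $J_M$. By \eqref{lin1},
\[
\|V_{>M}(T)\|_X\le\big(Ce^{-cT}+C_TM^{-1}\big)\|V(0)\|_X\le\tfrac14\|V(0)\|_X
\]
if first $T$ and then $M$ is large. Every point of $\A_\rho$ is the end of such a trajectory, and the modes in $J_M$ span a finite-dimensional space. Hence a cover of $\A_\rho$ by $n$ sets of diameter $\eta$ yields a cover by $C_1n$ sets of diameter $\eta/2$, with $C_1$ fixed. This is Ladyzhenskaya's argument \cite{La}, and it gives $d_B(\A_\rho)\le\log_2C_1$.
\end{proof}

\begin{lemma}\label{unif}
There is $k_1$ such that, for every integer $s\ge1$, the set $\A\cap\{\tk\ge1\}$ is bounded in $X^s$ uniformly in $k\ge k_1$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $\|U\|_{X^1}$ on this backward invariant set. It is finite by Theorem \ref{attr}. On $\A$ we have $\|g(u)\|_{H^1}\le C\varrho\|u\|_{H^2}$. Moreover, $\tk\ge1$ and $p>1$ give $\varrho/\tk=k^{-1/p}\tk^{1/p-1}\le k^{-1/p}$. Apply \eqref{lin2} to the modes with $\omega_j\ge\lambda$, and use the energy bound for the others. We get
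\[
M\le C\lambda+C\big(k^{-1/p}+\lambda^{-1}\big)M .
\]
For large $\lambda$ and $k$ this bounds $M$ uniformly. The bootstrap in Step 2 above is then uniform as well, since $\tk\ge1$.
\end{proof}

\section{Small divisors and normal form}\label{S3}

For an integer $r$, let $\Sigma_N^r$ be the set of sums $\pm\omega_{j_1}\pm\dots\pm\omega_{j_q}$ with $q\le r$ and $j_i\in J_N$. The next lemma defines the set $\mathfrak M$.

\begin{lemma}\label{dioph}
For almost every $\ell$ there is a set $\mathfrak M\subset(-\lambda_1,\infty)$ of full measure with the following property. For each $r$ there is an integer $\tau=\tau(r)\ge1$ such that, for $m\in\mathfrak M$ and all integers $N\ge N_0(\ell,m,r)$:
\begin{itemize}
\item[(i)] $|\sum_{i\le q} b_i\omega_{j_i}|\ge N^{-\tau}$ whenever $1\le q\le r$, the $j_i\in J_N$ are distinct, and the $b_i$ are integers with $0<|b_i|\le N$.
\item[(ii)] Let $n_1,\dots,n_q\in\Gamma$ be linearly independent with $|n_i|\le N$, and let $\nu_1,\dots,\nu_q\in\Sigma_N^r$. Let $v$ be the vector in the span of the $n_i$ with $v\cdot n_i=\nu_i$ for all $i$. Then $\big|1-|v|^2\big|\ge N^{-\tau}$.
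\end{itemize}
\end{lemma}

\begin{proof}
For almost every $\ell$, $|\sum_i b_i\ell_i^{-2}|\ge c|b|^{-3}$ for all $b\in\mathbb Z^3\setminus\{0\}$. Fix such an $\ell$. Then the numbers $|j|^2$, $j\in J_N$, are $cN^{-6}$-separated. Fix also a compact interval $I\subset(-\lambda_1,\infty)$. Below, $N$ is large and exponents $C$ depend only on $r$. There are at most $N^C$ choices of the data in (i) and (ii). By the Borel--Cantelli lemma it suffices to show that each choice fails on a subset of $I$ of measure at most $N^{C-\tau/C}$.

(i) Let $\varphi(m)=\sum b_i\omega_{j_i}$. Then $\varphi^{(n)}=c_n\sum_i b_i\omega_{j_i}\,(\omega_{j_i}^{-2})^n$ with $c_n\neq0$. The nodes $\omega_{j_i}^{-2}$ are $N^{-C}$-separated, so Vandermonde's formula gives $\max_{n<q}|\varphi^{(n)}|\ge N^{-C}$ at each point of $I$. The derivatives up to order $r$ are at most $N^C$. We can therefore split $I$ into $N^C$ intervals, on each of which one fixed derivative $\varphi^{(n)}$, $n<q$, has modulus at least $N^{-C}$. If $|\varphi^{(n)}|\ge\beta$ on an interval and $n\ge1$, the set $\{|\varphi|<\eta\}$ has measure at most $C(\eta/\beta)^{1/n}$ there. If $n=0$, that set is empty for $\eta\le\beta$. This gives the required bound.

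(ii) The Gram determinant of independent vectors of $\Gamma$ is bounded below, so
\begin{equation}\label{dual}
|y|\le CN^2\max_i|y\cdot n_i|\quad\text{for all $y$ in the span of the }n_i .
\end{equation}
The quantity $1-|v|^2$ is a quadratic polynomial in the at most $3r$ square roots that occur in the $\nu_i$. Take its product over all sign changes of these occurrences. The result is a polynomial $\mathsf p(m)$ of degree at most $D=2^{3r}$.

For each choice of signs and large $m$, we have $\nu_i=b_i\sqrt m+O(N^2/\sqrt m)$ with $b_i\in\mathbb Z$. Take $m=N^{12}$. If some $b_i\ne0$, then $|v|\ge|\nu_i|/N\ge2$. Otherwise $|v|\le1/2$ by \eqref{dual}. Thus $|\mathsf p(N^{12})|\ge(3/4)^D$, and so $\max_I|\mathsf p|\ge N^{-C}$.

By Remez's inequality, $\{|\mathsf p|<\eta\}\cap I$ has measure at most $C(\eta N^C)^{1/D}$. Every factor of $\mathsf p$ is at most $N^C$ on $I$, so failure of (ii) forces $|\mathsf p|<N^{C-\tau}$. This gives the required bound.
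\end{proof}

From now on $\ell$ is as in the lemma and $m\in\mathfrak M$. We pass to the complex coordinates
\[
z_j=\frac{\omega_j^{1/2}(u,\phi_j)+i\,\omega_j^{-1/2}(u_t,\phi_j)}{\sqrt2},\qquad |z|_s^2=\sum_j\omega_j^{2s+1}|z_j|^2=\tfrac12\|U\|_{X^s}^2 .
\]
Let $H(z)=E(U)$, $H_2=\sum\omega_j|z_j|^2$ and $(\cX_H)_j=-i\,\partial H/\partial\bar z_j$. Equation \eqref{eq} becomes
\begin{equation}\label{zeq}
z'=\cX_H(z)-\kappa\,i\im z .
\end{equation}
The quantities $|z_j|^2$ are the \emph{actions}. We write $z_j^{+}=z_j$ and $z_j^{-}=\bar z_j$. The \emph{divisor} of a monomial $z_{j_1}^{\sigma_1}\cdots z_{j_q}^{\sigma_q}$ is $\sum\sigma_i\omega_{j_i}$.

Call $(j_1,\dots,j_q)$ \emph{balanced} if $\sum\mathsf R_ij_i=0$ for some diagonal matrices $\mathsf R_i$ with diagonal entries $\pm1$. The integral $\int_\Omega\phi_{j_1}\cdots\phi_{j_q}$ vanishes unless the tuple is balanced. In the Dirichlet case this needs $q$ to be even, and only even $q$ occur in $H$ because $f$ is odd. In a balanced tuple the largest modulus is at most $q$ times the second largest.

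\begin{lemma}\label{weights}
Fix $r\ge3$, and put $\tau=\tau(4r)$, $b=4\tau+5$, $L=N^{4b+3}$ and $\gamma=L^{-\tau}$. For large $N$ there are weights $W_j$, with $(1-C/N)\omega_j\le W_j\le\omega_j$, that have the following property. Consider a balanced monomial $z_{j_1}^{\sigma_1}\cdots z_{j_q}^{\sigma_q}$ with $3\le q\le r$ and $|j_1|\ge\dots\ge|j_q|$. If $|j_3|\le N$ and the divisor has modulus less than $\gamma$, then either
\begin{itemize}
\item[(a)] the monomial is a product of actions, or
\item[(b)] $|j_2|\ge L/2$, $\sigma_1=-\sigma_2$ and $W_{j_1}=W_{j_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Join two points $\xi,\xi+n\in\Gamma$ of modulus at least $L/2$ by an edge if
\[
0<|n|\le rN\quad\text{and}\quad|\omega(\xi+n)-\omega(\xi)-\nu|\le\gamma\ \text{ for some }\nu\in\Sigma^r_N .
\]
This graph is invariant under the coordinate reflections. We claim that the component of any vertex $\xi_0$ lies within distance $|\xi_0|/N$ of $\xi_0$.

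Granting the claim, let $W_j$ be the minimum of $\omega$ on the component of $j$, and let $W_j=\omega_j$ if $|j|<L/2$. If $|j_1|\le L$, Lemma \ref{dioph}(i) with $L$ in place of $N$ gives (a). If $|j_1|>L$, a reflection of $j_2$ lies within $rN$ of $j_1$. The divisor would be large if $\sigma_1=\sigma_2$, so $\sigma_1=-\sigma_2$. That reflection of $j_2$ then equals $j_1$ or is joined to it, which gives (b).

\textbf{Choice of a path.} Suppose the claim fails. Put $R=|\xi_0|$ and $\eta_i=N^{-(i+1)b}$ for $0\le i\le3$. Say that a path has \emph{level} $i$ if its last point is its first point at distance at least $\eta_iR$ from the start. Steps are shorter than $\eta_3R$, so such a path stays within $2\eta_iR$ of its start.

There is a path of level $0$ starting at $\xi_0$. For $i\le2$, a path of level $i$ has a subpath of level $i+1$ starting from each of its two ends. If the steps of one of these subpaths span a smaller space than the steps of the whole path, we pass to that subpath. The dimension can drop at most twice. We thus find $i\le2$ and a path of level $i$, from $\xi$ to $\xi'$ say, whose steps span the same space $\Lambda$ as the steps of each of its two end subpaths.

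\textbf{The two ends give the same velocity.} Near $\xi_0$ the Hessian of $\omega$ is $O(1/R)$. So each edge satisfies $|\nabla\omega\cdot n-\nu|\le\gamma+CN^2/R\le\eta_3$ at its starting point. Choose steps $n_l$ of the subpath at $\xi$ that form a basis of $\Lambda$, with associated sums $\nu_l$. Define $v\in\Lambda$ by $v\cdot n_l=\nu_l$. Define $n_l',\nu_l',v'$ in the same way at $\xi'$. Let $\pi_\Lambda$ be the orthogonal projection onto $\Lambda$. By \eqref{dual},
\begin{equation}\label{ends}
|\pi_\Lambda\nabla\omega(\xi)-v|+|\pi_\Lambda\nabla\omega(\xi')-v'|\le CN^3\eta_{i+1},
\end{equation}
and hence $|v-v'|\le C\eta_i$.

By Cramer's rule, $Dn_l'=\sum_h c_hn_h$ with integers $D\ne0$ and $c_h$ of size $O(N^3)$. Therefore
\[
D(v'-v)\cdot n_l'=D\nu_l'-\sum_hc_h\nu_h .
\]
The right side is an integer combination of at most $4r$ frequencies from $J_N$, with coefficients at most $N^4$. The left side is $O(N^{4-b})=o(N^{-4\tau})$. By Lemma \ref{dioph}(i) with $N^4$ in place of $N$, both sides vanish. Thus $v=v'$.

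\textbf{The contradiction.} Since $|\nabla\omega|\le1+C/R^2$, \eqref{ends} gives $|v|\le1+CN^3\eta_{i+1}$. Lemma \ref{dioph}(ii) with $N^2$ in place of $N$ now forces $|v|^2\le1-N^{-2\tau}$. Write $\xi'-\xi=te$ with $|e|=1$. Then $e\in\Lambda$ and $t\ge\eta_iR$. On the segment from $\xi$ to $\xi'$ we have $|\nabla\omega\cdot e|\le|v|+C\eta_i$, so
\[
\big(\nabla\omega(\xi')-\nabla\omega(\xi)\big)\cdot e=\int_0^t\frac{1-(\nabla\omega\cdot e)^2}{\omega}(\xi+\theta e)\,d\theta\ge c\,\eta_iN^{-2\tau}.
\]
By \eqref{ends} and $v=v'$, the left side is at most $CN^{3-b}\eta_i$. This is impossible, because $b>2\tau+3$.
\end{proof}

A \emph{balanced polynomial} is a series of balanced monomials of bounded degree with bounded coefficients. A \emph{balanced map} $Y$ has components $Y_j$ that are series of monomials $z_{j_1}^{\sigma_1}\cdots z_{j_q}^{\sigma_q}$ with $(j,j_1,\dots,j_q)$ balanced, again of bounded degree and with uniformly bounded coefficients. In both cases $\|\cdot\|_\infty$ denotes the supremum of the coefficients. All entries but one of a balanced $q$-tuple leave at most $8^q$ choices for the last. So these classes are closed under products, compositions and Poisson brackets, with polynomial bounds on the coefficients.

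Extend sequences to $\Gamma$ by reflection. The real multilinear map associated with a homogeneous balanced map is then dominated by a convolution. Young's inequality and $\sum\omega_j^{1/2}|z_j|\le C|z|_2$ give
\begin{align}
|Y(v_1,\dots,v_q)|_s&\le C_s\|Y\|_\infty\sum_i|v_i|_s\prod_{l\ne i}|v_l|_2,\label{tame}\\
|Y(v_1,\dots,v_q)|_0&\le C\|Y\|_\infty\,|v_i|_0\prod_{l\ne i}|v_l|_2\quad\text{for each }i.\label{tame0}
\end{align}
We write $x\la y$ if $x\le C'N^{C}y$, where \emph{the exponent $C$ depends only on $r$}. The factor $C'$ may also depend on $s$ and on the data, but not on $N$. For example, $\gamma^{-1}\la1$. Norms of derivatives are operator norms with respect to $|\cdot|_0$.

\begin{lemma}\label{NF}
There are a real balanced polynomial $Z$ and balanced maps $\Psi,\Phi$, all with coefficients $\la1$, such that:
\begin{itemize}
\item[(i)] the monomials of $Z$ have degrees between $3$ and $r$ and divisors of modulus less than $\gamma$;
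\item[(ii)] $\Psi-\mathrm{id}$ and $\Phi-\mathrm{id}$ have degrees between $2$ and $r-1$, and $\Phi\circ\Psi-\mathrm{id}$ has only terms of degree at least $r$;
\item[(iii)] $\cR=D\Psi\,\cX_H-\cX_{H_2+Z}\circ\Psi$ satisfies, for $|z|_2\le1$ and $s\ge2$,
\[
|\cR(z)|_s\la|z|_2^{r-1}|z|_s,\qquad\|D\cR(z)\|\la|z|_2^{r-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Taylor terms of $H-H_2$ at $0$ are balanced polynomials of degree at least $3$. For $q=3,\dots,r$ in turn, write the current term of degree $q$ as $Z_q+H_q'$, where $Z_q$ collects the monomials with divisor of modulus less than $\gamma$. Solve $\{H_2,\chi_q\}=-H_q'$ by dividing by the divisors, and compose the Hamiltonian with the formal time-one flow of $\chi_q$. The unbounded coefficients of $H_2$ enter the Lie series only through $\{H_2,\chi_q\}=-H'_q$. So all new terms are balanced and have coefficients $\la1$.

Let $Z=\sum Z_q$. Let $\Phi$ be the composition of the formal flows and $\Psi$ its formal inverse, both truncated at degree $r-1$. Then (i) and (ii) hold. The formal flows are symplectic, so $\cR$ has no terms of degree less than $r$. In particular, the terms involving $\cX_{H_2}$, which all have degree less than $r$, cancel against the others.

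What remains of $\cR$ is a balanced map with terms of degree at least $r$, plus $D\Psi(z)Y(z)$. Here $Y$ is the vector field coming from the Taylor remainder $g_r(u)=O(u^r)$ of $g$. Moser's inequality gives $|Y(z)|_s\le C|z|_2^{r-1}|z|_s$. The bound $\|g_r'(u)\|_{L^\infty}\le C|z|_2^{r-1}$ gives $\|DY(z)\|\le C|z|_2^{r-1}$. Now (iii) follows from \eqref{tame} and \eqref{tame0}.
\end{proof}

In the variable $w=\Psi(z)$, equation \eqref{zeq} reads
\begin{equation}\label{weq}
w'=\cX_{H_2+Z}(w)+\cD(z)+\cR(z),\qquad \cD(z)=-\kappa\,D\Psi(z)[i\im z].
\end{equation}

\section{Regularity and decay}\label{S4}

The decay rate below is that of \cite{TYXZ}. We need it with constants independent of $k$.

\begin{lemma}\label{decay}
There is $\ep_*\in(0,\rho_0)$ such that, if $0<\ep=\varrho(U(0))\le\ep_*$ and $k\ep^p\le1$, then for $t\ge0$
\[
\frac{c}{\ep^{-p}+kt}\le\varrho(U(t))^p\le\frac{C}{\ep^{-p}+kt},\qquad \kappa(t)\le\frac C{1+t}.
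\]
The constants $\ep_*,c,C$ do not depend on $k$.
\end{lemma}

\begin{proof}
The lower bound follows from $E'\ge-CkE^{1+p/2}$. Since $\kappa\le C$ and $U$ is small,
\[
(u,u_t)'\le C\|u_t\|^2-\tfrac12\|A^{1/2}u\|^2,\qquad|\tk'\,(u,u_t)|\le C\tk\|u_t\|^2 .
\]
For a small fixed $\beta>0$, the functional $\mathcal V=E+\beta\tk(u,u_t)$ is therefore equivalent to $E$ and satisfies $\mathcal V'\le-ck\mathcal V^{1+p/2}$. This gives the upper bound. The bound on $\kappa$ follows because $\ep^{-p}\ge k$.
\end{proof}

One consequence will be used twice. If $0<\rho\le\ep_*$ and $k\rho^p\le1$, then
\begin{equation}\label{split}
\A=\A_\rho\cup\{0\}\cup\bigcup_{t\ge0}S(t)\mathscr B_\rho,\qquad\mathscr B_\rho=\A\cap\{\varrho=\rho\}.
\end{equation}
Indeed, by the lemma a backward trajectory that stays in $\{\varrho<\rho\}$ is zero.

We now fix the parameters, in the following order. Let $r=\lceil2p\rceil+5$. For a small amplitude $\ep$ we use Section \ref{S3} with $N=\lceil\ep^{-\delta}\rceil$. We choose $\delta\in(0,\frac18)$ so small that each of the finitely many factors $C'N^C$ hidden in the symbols $\la$ below is at most $\ep^{-1/8}$ for small $\ep$. This is possible because the exponents depend only on $r$. Finally, we fix an integer $s_0$ with $\delta(s_0-2)\ge r+1$. Thus $s_0$ depends only on $p$.

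Consider a solution such that
\begin{equation}\label{stage}
\varrho(U(0))=\ep,\qquad k\ep^p\le1,\qquad\|U(t)\|_{X^{s_0}}\le K\ \text{ on }[0,T],\qquad T\le\ep^{-p-1/2}.
\end{equation}
Let $\ep$ be small in terms of $K$. For any fixed $c>0$, the part of $z$ outside $J_{cN}$ has $|\cdot|_2$-norm at most $CN^{2-s_0}$. Together with $|z|_0\le C\ep$, \eqref{tame} and \eqref{tame0}, this gives on $[0,T]$
\begin{equation}\label{small}
\begin{gathered}
|z|_2\la\ep,\qquad |w-z|_s\la\ep|z|_s,\qquad\|D\Psi(z)-\mathrm{id}\|\la\ep,\\
|z_{>cN}|_2+|w_{>cN}|_2\le\ep^r .
\end{gathered}
\end{equation}
Here $s=0$ or $s\ge2$, and the subscript $>cN$ denotes the part outside $J_{cN}$. We put
\[
\cW_s(w)=\sum_jW_j^{2s+1}|w_j|^2 .
\]

\begin{lemma}\label{Hs}
Let $s\ge s_0$, let $U(0)\in X^s$, and assume \eqref{stage}. If $\ep$ is small in terms of $K$ and $s$, but independently of $k\ge1$, then $|z(t)|_s\le(1+\ep^{\delta/2})|z(0)|_s$ on $[0,T]$.
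\end{lemma}

\begin{proof}
We differentiate $\cW_s(w)$ along \eqref{weq}. The field $\cX_{H_2}$ contributes nothing, and $\cR$ contributes $\la\ep^{r-1}|z|_s^2$. By \eqref{tame}, the damping contributes at most
\[
-2\kappa\sum_jW_j^{2s+1}(\im z_j)^2+\ep^{7/8}\kappa|z|_s^2 .
\]
A monomial of $Z$, with indices ordered by decreasing modulus, is multiplied by $\sum\sigma_iW_{j_i}^{2s+1}$, up to a unimodular factor. There are three cases.

If $|j_3|>N$, this multiplier is at most $C(\omega_{j_1}\omega_{j_2})^{s+1/2}$, because $|j_1|\le r|j_2|$. Young's inequality bounds the total of these terms by $\la|w_{>N}|_2|w|_s^2\le\ep^r|w|_s^2$.

In case (a) of Lemma \ref{weights} the multiplier is zero.

In case (b) the two large terms cancel. The multiplier is then at most
\[
CN^{2s+1}\le C(N/L)^{2s+1}(\omega_{j_1}\omega_{j_2})^{s+1/2},
\]
and $(N/L)^{2s+1}\le N^{-s_0}\le\ep^r$. The total is again $\la\ep^r|w|_s^2$.

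Altogether $\cW_s'\le(\ep^{3/4}\kappa+\ep^{p+1})\cW_s$. By Lemma \ref{decay} the coefficient has integral $O(\ep^{1/2})$ over $[0,T]$. Since $\cW_s(w)=(1+O(1/N))|z|_s^2$, the lemma follows.
\end{proof}

For a small nonzero solution, define
\begin{equation}\label{times}
t_0=0,\qquad\ep_i=\varrho(U(t_i)),\qquad t_{i+1}=t_i+\ep_i^{-p-1/2}.
\end{equation}
If $\ep_0$ is small and $k\ep_0^p\le1$, Lemma \ref{decay} gives
\begin{equation}\label{fast}
\ep_{i+1}\le C\ep_i^{1+1/(2p)}\le\ep_i^{1+1/(4p)} .
\end{equation}

\begin{coro}\label{global}
For every $K$ and $s\ge s_0$ there is $\bar\ep\in(0,\ep_*]$, independent of $k\ge1$, with the following property. If $U_0\in X^s$, $\|U_0\|_{X^{s_0}}\le K$ and $\varrho(U_0)\le\min(\bar\ep,k^{-1/p})$, then for all $t\ge0$
\[
\|S(t)U_0\|_{X^{s_0}}\le2K,\qquad\|S(t)U_0\|_{X^s}\le2\|U_0\|_{X^s}.
\]
\end{coro}

\begin{proof}
By \eqref{fast}, $\prod_i(1+\ep_i^{\delta/2})\le2$ if $\bar\ep$ is small. Apply Lemma \ref{Hs} on each interval $[t_i,t_{i+1}]$, with $3K$ in place of $K$ and with a new normal form each time. A continuity argument gives the bound in $X^{s_0}$, and the bound in $X^s$ follows.
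\end{proof}

\begin{thm}\label{smooth}
There is $k_0$ such that $\A$ is bounded in $X^{s_0}$ for all $k\ge k_0$. For any $k\ge1$, if $\A$ is bounded in $X^{s_0}$, then it is bounded in every $X^s$.
\end{thm}

\begin{proof}
Let $K$ be the bound in $X^{s_0}$ given by Lemma \ref{unif}, and take $\bar\ep$ from Corollary \ref{global} with $s=s_0$. For $k\ge k_0=\max(1,k_1,\bar\ep^{-p})$, use \eqref{split} with $\rho=k^{-1/p}$. The set $\A_\rho=\A\cap\{\tk\ge1\}$ is bounded by $K$, and the orbits of $\mathscr B_\rho$ are bounded by $2K$.

For the second statement, let $K$ bound $\A$ in $X^{s_0}$ and take $\rho\le\min(\bar\ep(K,s),k^{-1/p})$. Then combine \eqref{split}, Theorem \ref{attr} and Corollary \ref{global}.
\end{proof}

\section{Dimension estimates}\label{S5}

The criterion in \cite{TYXZ} asks for a H\"older estimate that is uniform in time. A constant that grows polynomially is enough.

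\begin{lemma}\label{cover}
Suppose that \eqref{split} holds and that $d_B(\A_\rho)<\infty$. Suppose also that, for some $\mu\ge0$, all $U,U'\in\mathscr B_\rho$ and all $t,t'\ge0$,
\begin{gather*}
\|S(t)U\|_X\le C(1+t)^{-1/p},\\
\|S(t)U-S(t')U'\|_X\le C|t-t'|+C(1+t)^\mu\|U-U'\|_X .
\end{gather*}
Then $d_B(\A)\le p+1+(1+p\mu)\,d_B(\A_\rho)$.
\end{lemma}

\begin{proof}
Let $\eta$ be small and $T=\eta^{-p}$. The points $S(t)U$ with $U\in\mathscr B_\rho$ and $t\ge T$ lie within $C\eta$ of $0$. Take an $\eta$-net of $[0,T]$ and an $\eta T^{-\mu}$-net of $\mathscr B_\rho\subset\A_\rho$. The image of their product under $(t,U)\mapsto S(t)U$ is a $C\eta$-net of the remaining points $S(t)U$. For any $D>d_B(\A_\rho)$ it can be chosen with at most $C\eta^{-p-1}\eta^{-(1+p\mu)D}$ elements.
\end{proof}

\section{Finite dimensionality}\label{S6}

In this section $k\ge1$ and $K$ are fixed, and constants may depend on them.

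\begin{lemma}\label{key}
If \eqref{stage} holds and $\ep$ is small, then $\|DS(t)(U(0))\|_{\mathcal L(X)}\le\ep^{-C}$ for $0\le t\le T$, with $C$ independent of $\ep$ and of the solution.
\end{lemma}

\begin{proof}
Let $h(t)$ solve the linearization of \eqref{zeq}. By density we may take $h(0)\in X^2$, which justifies differentiating the identities below with respect to the initial data. For a function $F$ of $z$ we write $dF=DF(z)h$. Let $\Pi$ be the projection onto the modes in $J_N$, and put
\[
x=\Pi w,\qquad\zeta=dw,\qquad I_l=|x_l|^2,\qquad y_l=dI_l=2\re(\bar x_l\zeta_l)\quad(l\in J_N),
\]
with $\|y\|=\sum_l\omega_l|y_l|$. Let $\rho=|z|_0$. Lemma \ref{decay} and \eqref{small} give
\[
\ep^2\le\rho\le C\ep,\qquad|x|_0\asymp\rho,\qquad\kappa\asymp\rho^p,\qquad|\zeta|_0\asymp|h|_0 .
\]
Since $\|D\kappa\|\le C\rho^{p-1}$, it follows from \eqref{tame0} that
\begin{equation}\label{Dbound}
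|\cD|_0\le C\kappa\rho,\qquad|d\cD|_0\le C\kappa|\zeta|_0 .
\end{equation}

Call a function of $z$ \emph{negligible} if its value and its derivative are $\la\ep^{r-1}$ along the trajectory. Recall that $r\ge2p+5$. The maps $\cR$ and $\Phi\circ\Psi-\mathrm{id}$ are negligible. By \eqref{tame0} and \eqref{small}, so is any balanced polynomial or map in $w$, with coefficients $\la1$, each of whose monomials has at least two factors outside $J_{cN}$.

\textbf{Step 1. The linearized flow is an isometry up to a shear.} By \eqref{weq}, \eqref{small} and \eqref{Dbound},
\[
\zeta'=D\cX_{H_2+Z}(x)\zeta+O\big((\kappa+\ep^{p+1})|\zeta|_0\big).
\]
The linear field $D\cX_Z(x)$ has Hamiltonian $\frac12D^2Z(x)(\zeta,\zeta)$. Only monomials of $Z$ with at most two indices outside $J_N$ contribute to it, so Lemma \ref{weights} applies to them.

Those of type (b) give terms $\zeta_j\bar\zeta_{j'}$ with $W_j=W_{j'}$, which Poisson commute with $\cW_0(\zeta)$. Let $Z_0$ be the part of $Z$ that consists of products of actions, regarded as a function of the actions. Its contribution to $\zeta_j'$ is
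\[
-i\,\partial_jZ_0(I)\,\zeta_j-i\,x_j\sum_{l\in J_N}\partial_j\partial_lZ_0(I)\,y_l .
\]
The first term preserves $|\zeta_j|$, as does $\cX_{H_2}$. The second has norm $\la\ep\|y\|$. Therefore
\begin{equation}\label{zeta}
\big(\cW_0(\zeta)^{1/2}\big)'\le C(\kappa+\ep^{p+1})|\zeta|_0+\ep^{3/4}\|y\| .
\end{equation}

\textbf{Step 2. The low modes.} By Lemma \ref{weights}, a monomial of $Z$ with at most one index outside $J_N$ is a product of actions. It then has no index outside $J_N$ at all. So \eqref{weq} gives
\begin{equation}\label{xeq}
x'=\cX_*(x)+\Pi\cD(z)+\text{negligible},\qquad\cX_*(x)_j=-i\,\tilde\omega_j(I)\,x_j,
\end{equation}
where $\tilde\omega_j=\omega_j+\partial_jZ_0(I)$ and $|\tilde\omega_j-\omega_j|\la\ep^2$. In particular
\[
I_l'=-\kappa\,B_l(z)+\text{negligible},\qquad B_l(z)=2\re\big(\overline{\Psi_l(z)}\,D\Psi_l(z)[i\im z]\big).
\]
Here $B_l$ is a balanced polynomial whose lowest order term is $2(\im z_l)^2$.

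\textbf{Step 3. The damping as a function of $x$.} Let $B$ be a balanced polynomial with coefficients $\la1$. Up to negligible terms, $B(z)=B(\Phi(w))$. A balanced monomial with one index outside $J_N$ has a second one outside $J_{cN}$. Hence
\begin{equation}\label{reduce}
B(z)=B(\Phi(x))+\text{negligible}.
\end{equation}
Let $Q=(Q_1,Q_2,Q_3)=(\|\nabla u\|^2,\|u\|^2,\|u_t\|^2)$, regarded as a function of $z$. The difference $Q(z)-Q(\Pi z)$ is negligible, and \eqref{reduce} applies to $Q\circ\Pi$. Thus
\[
Q(z)=Q(x)+\beta(x)+e,
\]
where $\beta$ is a polynomial with terms of degree at least $3$ and coefficients $\la1$, and $e$ is negligible.

We have $\kappa=k\Theta(Q(z))$, with $\Theta(Q)=(Q_1+mQ_2+Q_3)^{p/2-d}P(Q)$. Note that $(Q_1+mQ_2+Q_3)(x)=2|x|_0^2\asymp\rho^2$, whereas $|\beta|\la\rho^3$ and $|e|\ll\rho^2$. Dropping $e$ changes $\kappa$ by $\la\ep^{r-1}\rho^{p-2}$ and $D\kappa$ by $\la\ep^{r-1}\rho^{p-3}$. This error is negligible after multiplication by $B_l$, because $|B_l|\la\rho^2$, $\|DB_l\|\la\rho$ and $p>1$.

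Now expand $\Theta(Q(x)+\beta(x))$ in powers of $\beta$ up to order $r$, and apply \eqref{reduce} to $B_l$. We obtain
\begin{equation}\label{Ieq}
I_l'=F_l^0(x)+F_l^1(x)+\text{negligible},\qquad F_l^0(x)=-2k\,\Theta(Q(x))(\im x_l)^2 .
\end{equation}
Both $F_l^0$ and $F_l^1$ are sums of $\la1$ terms
\begin{equation}\label{terms}
c\,|x|_0^{\vartheta}\,x^\alpha\bar x^{\alpha'},\qquad|c|\la1,\qquad|\vartheta|+|\alpha|+|\alpha'|\le r',
\end{equation}
where $r'$ depends only on $r$. The total degree $\vartheta+|\alpha|+|\alpha'|$ equals $p+2$ in $F^0_l$ and is at least $p+3$ in $F_l^1$.

\textbf{Step 4. Averaging.} Let $\bar F_l=\bar F_l^0+\bar F_l^1$ be the sum of the terms with $\alpha=\alpha'$. It is the average of $F_l^0+F_l^1$ over the angles $\theta_j=\arg x_j$, and it depends only on $I$. We claim that
\begin{equation}\label{avg}
\sum_l\omega_l|d\bar F_l|\le C(\kappa+\ep^{p+3/4})\|y\| .
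\end{equation}
For $\bar F_l^1$ this follows from $|\partial\bar F^1_l/\partial I_j|\la\rho^{p+1}$. For $\bar F_l^0$ we must avoid any loss of powers of $N$. We have
\[
F_l^0=-2k\,\Theta(Q)\,I_l\sin^2\theta_l,\qquad Q_i=\sum_jc_{ij}(\theta_j)\,\omega_jI_j,\qquad|c_{ij}|\le C .
\]
At fixed angles, a variation $y$ of the actions therefore changes $F^0_l$ to first order by at most $C\big(\rho^p|y_l|+\rho^{p-2}I_l\|y\|\big)$. Multiply by $\omega_l$, sum over $l$ and average over the angles. The result is at most $C\kappa\|y\|$, which proves \eqref{avg}.

For the terms \eqref{terms} with $\alpha\ne\alpha'$, Lemma \ref{dioph}(i) and $|\tilde\omega_j-\omega_j|\la\ep^2$ give $|(\alpha-\alpha')\cdot\tilde\omega(I)|^{-1}\la1$. So we may define
\[
\cG_l(x)=\sum_{\alpha\ne\alpha'}\frac{c\,|x|_0^\vartheta\,x^\alpha\bar x^{\alpha'}}{-i(\alpha-\alpha')\cdot\tilde\omega(I)},
\]
where the sum runs over these terms of $F_l^0+F_l^1$. Then
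\[
\|D\cG_l\|\la\ep^{p+1},\qquad\|D^2\cG_l\|\la\ep^p .
\]
The field $\cX_*$ preserves the actions, so $D\cG_l\,\cX_*=F_l^0+F_l^1-\bar F_l$. By \eqref{xeq} and \eqref{Ieq},
\[
(I_l-\cG_l)'=\bar F_l-D\cG_l(x)\,\Pi\cD(z)+\text{negligible}.
\]
Differentiate this identity with respect to the initial data, and put $\hat y_l=y_l-d\cG_l$. Then $\|y-\hat y\|\la\ep^{p+1}|\zeta|_0$. By \eqref{Dbound}, $|d(D\cG_l\,\Pi\cD)|\la\ep^{2p+1}|\zeta|_0$. Together with \eqref{avg} and $\kappa\le C\ep^p$, this gives
\begin{equation}\label{yhat}
\|\hat y\|'\le C(\kappa+\ep^{p+3/4})\|\hat y\|+C\ep^{2p+3/4}|\zeta|_0 .
\end{equation}

\textbf{Step 5. Conclusion.} Let $\mathcal N=\cW_0(\zeta)^{1/2}+\ep^{-p}\|\hat y\|$. By \eqref{zeta} and \eqref{yhat},
\[
\mathcal N'\le C(\kappa+\ep^{p+3/4})\,\mathcal N .
\]
We have $\ep^{p+3/4}T\le1$, and Lemma \ref{decay} gives $\int_0^T\kappa\,dt\le C\log(1/\ep)$. Hence $\mathcal N(t)\le\ep^{-C}\mathcal N(0)$. Since $|h|_0\le C\mathcal N$ and $\mathcal N(0)\le\ep^{-p}|h(0)|_0$, the lemma follows.
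\end{proof}

\begin{prop}\label{Lip}
For every $k\ge1$ and $K>0$ there are $\hat\ep,\mu,C>0$ such that
\[
\|S(t)U-S(t)U'\|_X\le C(1+t)^\mu\|U-U'\|_X\qquad\text{for all }t\ge0
\]
and all $U,U'$ in the set $\mathscr C=\{U:\|U\|_X\le\hat\ep,\ \|U\|_{X^{s_0}}\le K\}$.
\end{prop}

\begin{proof}
The set $\mathscr C$ is convex, so it suffices to bound $DS(t)(U)$ for $U\in\mathscr C$. Let $\ep_0=\varrho(U)$. Along the trajectory, the derivative of $U\mapsto g(u)+\kappa u_t$ has norm $O(\ep_0)$. Hence $\|DS(t)(U)\|\le C$ as long as $\ep_0t\le1$.

Now let $\ep_0t>1$, and let $t\in[t_i,t_{i+1}]$ in the notation \eqref{times}. For small $\hat\ep$, Corollary \ref{global} shows that \eqref{stage} holds on each of these intervals with $2K$ in place of $K$. Lemma \ref{key} and \eqref{fast} give
\[
\|DS(t)(U)\|\le\prod_{q\le i}\ep_q^{-C}\le\ep_i^{-C(4p+1)} .
\]
By the lower bound in Lemma \ref{decay}, $\ep_i^{-p}\le C(\ep_0^{-p}+kt)\le Ct^p$. This proves the proposition with $\mu=C(4p+1)$.
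\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Suppose that $\A$ is bounded by $K$ in $X^{s_0}$. By Theorem \ref{smooth}, this holds for $k\ge k_0$, and whenever it holds $\A$ is bounded in every $X^s$. In particular, trajectories in $\A$ are uniformly Lipschitz in time with values in $X$.

Choose $\rho$ so small that \eqref{split} holds and $\mathscr B_\rho$ lies in the set $\mathscr C$ of Proposition \ref{Lip}. Theorem \ref{attr}, Lemma \ref{decay} and Proposition \ref{Lip} verify the hypotheses of Lemma \ref{cover}. Therefore
\[
d_B(\A)\le p+1+(1+p\mu)\,d_B(\A_\rho)<\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. V. Balakrishnan and L. W. Taylor, Distributed parameter nonlinear damping models for flight structures, in \emph{Proceedings of Damping '89}, 1989.
\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert and R. Imekraz, Almost global existence for Hamiltonian PDEs on compact manifolds, arXiv:2502.17969.
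\bibitem{BFM} D. Bambusi, R. Feola and R. Montalto, Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori, arXiv:2208.00413.
\bibitem{BG} D. Bambusi and B. Gr\'ebert, Birkhoff normal form for partial differential equations with tame modulus, \emph{Duke Math. J.} 135 (2006), 507--567.
\bibitem{BFG} J. Bernier, E. Faou and B. Gr\'ebert, Long time behavior of the solutions of NLW on the $d$-dimensional torus, \emph{Forum Math. Sigma} 8 (2020); arXiv:1906.05107.
\bibitem{BB} M. Berti and P. Bolle, Sobolev quasi periodic solutions of multidimensional wave equations with a multiplicative potential, \emph{Nonlinearity} 25 (2012); arXiv:1202.2424.
\bibitem{Bo1} J. Bourgain, Construction of periodic solutions of nonlinear wave equations in higher dimension, \emph{Geom. Funct. Anal.} 5 (1995), 629--639.
\bibitem{Bo2} J. Bourgain, On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential, \emph{J. Anal. Math.} 77 (1999), 315--348.
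\bibitem{Ch} I. Chueshov, \emph{Dynamics of Quasi-Stable Dissipative Systems}, Springer, 2015.
\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.
\bibitem{La} O. Ladyzhenskaya, \emph{Attractors for Semigroups and Evolution Equations}, Cambridge University Press, 1991.
\bibitem{LLN} I. Lasiecka, Y. Li and V. Narciso, Global well-posedness and asymptotic behavior of energy-damped subquintic wave equations, arXiv:2609.29778.
\bibitem{So} C. D. Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, 2008.
\bibitem{TYXZ} Z. Tang, S. Yan, Y. Xu and C. Zhong, Finite-dimensionality of attractors for wave equations with degenerate nonlocal damping, arXiv:2309.04712.
\bibitem{VN} R. E. Vidal and V. Narciso, Dynamics of fractional wave equations with nonlocal damping, arXiv:2608.02842.
\bibitem{ZLZM} F. Zhou, H. Li, K. Zhu and X. Mei, Dynamics of the quintic wave equation with nonlocal weak damping, arXiv:2409.10035.
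\end{thebibliography}

\end{document}
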